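**Regular polyhedra and the determinant of the Laplacian**

Claude

*Autonomous unpublished manuscript*

Osgood, Phillips and Sarnak [10] proved that the round metric has the largest regularized determinant among smooth metrics of given area on the sphere. Consider instead the surfaces of convex polyhedra of given area with $n$ vertices of equal curvature. The natural candidates for a maximum are then the five regular solids. Kalvin [7] computed their determinants and showed that they are critical points. As far as we know, the nature of these critical points has been decided only for the tetrahedron, which reduces to a flat torus.

We decide it here for the other four. The octahedron and the icosahedron are nondegenerate local maxima, while the cube and the dodecahedron are saddle points. We also show that the maximum is attained for every $n$, so for $8$ and $20$ vertices the optimal polyhedron is not regular. We prove that the octahedron is the global maximum among centrally symmetric competitors. We do not prove that it, or the icosahedron, is a global maximum without restriction.

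Section 1 contains the statements. In Section 2 an anomaly formula expresses the determinant by an exponential integral, and we show that its logarithm is concave in the logarithms of the distances between the vertices on the Riemann sphere. The last three sections prove the three parts of the theorem. No numerical integration is needed.

## 1. Statement of the results.

**1.1.** Fix $n\ge4$ and put $\mu=2/n$. Let $\mathcal P_n$ be the space of oriented flat spheres of area one with $n$ numbered conical points, each of angle $2\pi(1-\mu)$. By [1] these are surfaces of convex polyhedra, possibly flattened to doubled polygons. By [14] each of them is given by a metric

$$g=A^{-1}\prod_k|\xi-p_k|^{-2\mu}\,g_0,\qquad A=\int_{S^2}\prod_k|\xi-p_k|^{-2\mu}\,dA_0(\xi).$$

Here $g_0$ is the metric of the unit sphere $S^2\subset\mathbb R^3$, and $p_1,\dots,p_n\in S^2$ are distinct points, determined up to a Möbius transformation. Thus $\mathcal P_n$ is a complex manifold of dimension $n-3$. A regular solid corresponds to its own set of vertices on $S^2$.

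Let $\zeta(s)=\sum\lambda^{-s}$, summed over the positive eigenvalues of the Friedrichs Laplacian of $g$. We study

$$\det{}'=\exp(-\zeta'(0))$$

as a function on $\mathcal P_n$.

**1.2. Remarks on the problem**

**1.2.1.** When $n=4$ the surface is the quotient of a flat torus by $\pm1$, and its determinant is the square root of that of the torus. Since the hexagonal torus is optimal [10], so is the regular tetrahedron.

**1.2.2.** We shall see that $\log\det'$ is an increasing affine function of

$$L=\log A+\frac4{n(n-1)}\sum_{k<l}\log|p_k-p_l|.\tag{1}$$

The last sum alone is maximized by the octahedron when $n=6$ (Kolushov and Yudin [9]) and by the icosahedron when $n=12$ (Andreev [2]). This does not decide our question, because the two terms of (1) compete: along a Möbius orbit their variations cancel exactly.

**1.2.3.** Thurston [13] described $\mathcal P_n$ by periods, for which the area is a hermitian form; see also Deligne and Mostow [5]. We use this fact in §4. In the form (3) below, $L$ is the complex analogue of an invariant of real binary forms studied by Bean [4].

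**1.3. Results**

**Theorem 1.**

i) *For every $n\ge4$ and $\delta>0$, the set $\{\det'\ge\delta\}\subset\mathcal P_n$ is compact. In particular $\det'$ attains its maximum. Among centrally symmetric elements of $\mathcal P_6$, the regular octahedron is the only maximum.*

ii) *The regular octahedron and the regular icosahedron are critical points of $\det'$ on $\mathcal P_6$ and $\mathcal P_{12}$, with negative definite Hessian.*

iii) *The cube and the regular dodecahedron are critical points of $\det'$ on $\mathcal P_8$ and $\mathcal P_{20}$, and the Hessian there takes both signs.*

## 2. A formula for the determinant.

**2.1.** In this section "const" denotes quantities depending only on $n$. The next statement is a form of the formula of Aurell and Salomonson [3], proved by Kalvin [6].

**Proposition 1.** *On $\mathcal P_n$ we have*

$$\log\det{}'=\frac{n-1}{3(n-2)}\,L+\text{const}.$$

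*Proof.* We use the comparison formula which is the main theorem of [6]. Let $g=e^{2\varphi}g_0$ be flat, of area one, with conical points $p_k$ of orders $\beta_k$. In a holomorphic coordinate $z$ centred at $p_k$, write $g=|z|^{2\beta_k}e^{2\phi_k}|dz|^2$ and $g_0=e^{2\psi_k}|dz|^2$. Then

$$\log\det{}'=-\frac1{12\pi}\int_{S^2}\varphi\,dA_0+\frac16\sum_k\beta_k\Big(\frac{\phi_k(0)}{1+\beta_k}-\psi_k(0)\Big)+C,\tag{2}$$

where $C$ depends only on the $\beta_k$.

For us $\beta_k=-\mu$ and $\int\varphi\,dA_0=-2\pi\log A+\text{const}$. In the stereographic coordinate centred at $p_k$ we have $\psi_k(0)=\log2$ and

$$\phi_k(0)=-\tfrac12\log A-\mu\sum_{l\ne k}\log|p_k-p_l|+\text{const}.$$

So (2) becomes

$$\log\det{}'=\frac{2-\mu}{6(1-\mu)}\log A+\frac{2\mu^2}{6(1-\mu)}\sum_{k<l}\log|p_k-p_l|+\text{const},$$

and we substitute $\mu=2/n$. q.e.d.

Let $z_k$ be the stereographic coordinate of $p_k$, and let $F(X,Y)$ be a binary form of degree $n$ with these zeros. Since

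$$|p_k-p_l|^2=\frac{4|z_k-z_l|^2}{(1+|z_k|^2)(1+|z_l|^2)},$$

the factors $1+|z_k|^2$ cancel in (1), and

$$L=\log\int_{\mathbb C}|F(z,1)|^{-2\mu}\,d^2z+\frac2{n(n-1)}\log|\operatorname{Disc}F|+\text{const}.\tag{3}$$

**2.2.** For any array of real numbers $a=(a_{kl})$, indexed by the pairs $k<l$, put

$$\Phi(a)=\log\int_{\mathbb R^n}\exp\Big(\mu\sum_ky_k-\sum_{k<l}e^{a_{kl}+y_k+y_l}\Big)dy+\frac2{n(n-1)}\sum_{k<l}a_{kl}.$$

A translation of $y$ shows that $\Phi$ is unchanged when $a_{kl}$ is replaced by $a_{kl}+\lambda_k+\lambda_l$. Let $E$ be the space of arrays modulo these changes. As a representation of the symmetric group $S_n$, it is the irreducible one attached to the partition $(n-2,2)$.

**Proposition 2.** *The function $\Phi$ is finite, real analytic and concave on $E$, and $0$ is its only maximum. Moreover*

$$L=\Phi\big((\log|p_k-p_l|^2)\big)+\text{const}=\Phi\big((\log|z_k-z_l|^2)\big)+\text{const}.\tag{4}$$

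*Proof.* Formula (4) is an instance of Symanzik's formula for conformal integrals [12]. Let $\Sigma$ be the simplex $\alpha_k\ge0$, $\sum\alpha_k=1$, and put $v=\sum\alpha_kp_k$. As $n\mu=2$, the Dirichlet integral gives

$$\prod_k(1-\xi\cdot p_k)^{-\mu}=\Gamma(\mu)^{-n}\int_\Sigma(1-\xi\cdot v)^{-2}\prod_k\alpha_k^{\mu-1}\,d\alpha .$$

The mean of $(1-\xi\cdot v)^{-2}$ over $S^2$ is $1/(1-|v|^2)$. On $\Sigma$ we have

$$1-|v|^2=Q(\alpha):=\sum_{k<l}\alpha_k\alpha_le^{a_{kl}},\qquad a_{kl}=\log|p_k-p_l|^2 .$$

Hence $A$ is a constant multiple of

$$\int_\Sigma Q^{-1}\prod_k\alpha_k^{\mu-1}d\alpha=2\int_{\mathbb R_+^n}e^{-Q}\prod_k\alpha_k^{\mu-1}d\alpha.\tag{5}$$

Putting $\alpha_k=e^{y_k}$ gives the first equality in (4). The two arrays in (4) have the same class in $E$, which gives the second.

Identity (5) holds for every real array. The forms $Q$ attached to any two arrays are comparable on $\Sigma$, so $\Phi$ is finite. The comparison persists for $|Q|$ when $a$ has a small imaginary part, so $\Phi$ is real analytic.

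The integrand defining $\Phi$ is log-concave in $(a,y)$. By Prékopa's theorem [11], integrating out some variables preserves log-concavity. So $\Phi$ is concave.

The average of an array under $S_n$ is constant, hence zero in $E$. Therefore $0$ is a maximum. The set of maxima is convex and, by analyticity, contains the line through any two of its points. It is thus a linear subspace of $E$, stable under $S_n$.

This subspace is not $E$. Indeed, as $p_2\to p_1$ the integral $A$ grows at most logarithmically, because $4\mu\le2$, so $L\to-\infty$. By irreducibility the subspace is $\{0\}$. q.e.d.

**2.3.** Let $P$ be the octahedron, cube, icosahedron or dodecahedron, and let $G$ be its rotation group. By renumbering the vertices, $G$ acts on $\mathcal P_n$, fixes $P$ and preserves $L$. The tangent space $T$ at $P$ is the quotient of $\bigoplus_kT_{p_k}S^2$ by the holomorphic vector fields.

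A nontrivial rotation of angle $\theta$ therefore has trace $-1$ on $T$ if its axis passes through two vertices, and $-1-2\cos\theta$ otherwise. Summing over $G$ gives $0$ in each of the four cases. So $T$ has no invariant vector, and $P$ is a critical point of $L$.

## 3. Proof of Theorem 1, part i).

A finite concave function with a single maximum has compact superlevel sets. The logarithm of the modulus of each cross-ratio of the $z_k$ is a linear form on $E$, evaluated at the array in (4). So on $\{\det'\ge\delta\}$ all cross-ratios stay away from $0$ and $\infty$. Once three of the points are normalized, this keeps all the points apart, and compactness follows.

A central symmetry is an antiholomorphic involution without fixed points, so it is conjugate to the antipodal map. When $n=6$ we may thus assume $p_{k+3}=-p_k$. The three opposite pairs have $a_{kl}=\log4$. The twelve other entries are the numbers $\log(2\pm2\,p_i\cdot p_j)$, $1\le i<j\le3$, each taken twice. Their mean $m$ satisfies $m\le\log2$, with equality only when $p_1,p_2,p_3$ are orthogonal.

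Let $e$ be the array equal to $1$ on the opposite pairs and $0$ elsewhere. Its class in $E$ is nonzero. Averaging $a$ over the permutations which preserve the pairing, we get

$$\Phi(a)\le\Phi\big((\log4-m)\,e\big)\le\Phi\big((\log2)\,e\big),$$

since by Proposition 2 the function $\Phi$ decreases strictly along rays from $0$. The last term is the value at the regular octahedron, and equality forces $m=\log2$. q.e.d.

## 4. Proof of Theorem 1, part ii).

**4.1.** We first reduce to three complex curves in $\mathcal P_n$. The character found in §2.3 shows the following.

- For the octahedron, $T=V_3\otimes\mathbb C$, where $V_3$ is the standard representation of $G=S_4$.
- For the icosahedron, $T=(V_4\oplus V_5)\otimes\mathbb C$, where $V_d$ is the irreducible representation of dimension $d$ of $G=A_5$.

All three $V_d$ are real and absolutely irreducible. By Schur's lemma the Hessian of $L$ is an orthogonal sum of forms $\langle\,,\rangle_{V_d}\otimes q_d$, where $q_d$ is a real quadratic form on $\mathbb C$.

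Let $\Gamma\subset G$ be the dihedral group $D_3$ when $d=3$, the dihedral group $D_5$ when $d=5$, and the tetrahedral group $A_4$ when $d=4$. By characters, $T^\Gamma=v\otimes\mathbb C$ for a nonzero $v\in V_d$. It is therefore enough to find, in each case, a holomorphic curve of $\Gamma$-invariant configurations through $P$ along which the Hessian of $L$ is negative definite.

**4.2.** We take the zeros of the following forms, with parameter $x\in\mathbb C\setminus\{\pm1\}$. Here $U=X^4+Y^4$ and $V=X^2Y^2$.

$$\begin{aligned}
D_3:&\quad F=X^6+Y^6-2x\,X^3Y^3,\\
D_5:&\quad F=XY\,(X^{10}+Y^{10}-2x\,X^5Y^5),\\
A_4:&\quad F=U(U^2-36V^2)-6i\sqrt3\,x\,V(U^2-4V^2).
\end{aligned}$$

For $x=\mp1$ the last form is $(U\pm2i\sqrt3\,V)^3$. These are classical invariants [8].

The regular solid occurs at a parameter $x_0$, found as follows.

- For $D_3$, the vertices satisfy $z^3=ir^3$ or $z^3=-ir^{-3}$, with $r^2=2-\sqrt3$. So $x_0^2=-25/2$.
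- For $D_5$, a rotation of Klein's form $XY(X^{10}+11X^5Y^5-Y^{10})$ gives $x_0^2=-121/4$.
- For $A_4$, the vertex in the direction $\big(\frac{1+\sqrt5}2,0,1\big)$ has $U/V=8-2\sqrt5$. So $6i\sqrt3\,x_0=-22/\sqrt5$ and $x_0^2=-121/135$.

Write the equation for the moving zeros as $w(z)=x$. Then $w$ is the quotient map by $\Gamma$. It is branched only over $\infty$ and $\pm1$, with order $m=2,2,3$ respectively over $\pm1$.

Put $\alpha=1-1/m$. A comparison of orders over these three points shows that $|F(z,1)|^{-2\mu}|dz|^2$ is the pull-back of $|w^2-1|^{-2\alpha}|w-x|^{-2\mu}|dw|^2$, up to a factor independent of $x$. The polynomial $\operatorname{Disc}F$ vanishes only at $x=\pm1$, with order $\alpha|\Gamma|$. So (3) gives, up to an additive constant,

$$L=\log I(x)+b\log|x^2-1|,\tag{6}$$

where

$$I(x)=\int_{\mathbb C}|w^2-1|^{-2\alpha}|w-x|^{-2\mu}\,d^2w,\qquad b=\frac{2\alpha|\Gamma|}{n(n-1)}.$$

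We set $\nu=2\alpha+\mu-1$ and $t=1/(1-x^2)$. The data at the regular solids are:

| $\Gamma$ | $n$ | $\mu$ | $\nu$ | $b$ | $t_0$ |
|---|---|---|---|---|---|
| $D_3$ | 6 | 1/3 | 1/3 | 1/5 | 2/27 |
| $D_5$ | 12 | 1/6 | 1/6 | 5/66 | 4/125 |
| $A_4$ | 12 | 1/6 | 1/2 | 4/33 | 135/256 |

**4.3.** Let $\phi=(w^2-1)^{-\alpha}(w-x)^{-\mu}$. Differentiation gives

$$\big[(x^2-1)\partial_x^2+(1+\mu+\nu)\,x\,\partial_x+\mu\nu\big]\phi=-\mu\,\partial_w\Big(\frac{w^2-1}{w-x}\,\phi\Big).$$

The form $\phi\,dw$ is square integrable, hence holomorphic on a compact cyclic cover of the $w$-line. Its periods are annihilated by the operator in brackets. By Riemann's bilinear relations, $I$ is locally a hermitian form, with constant coefficients, in the solutions of that operator.

Put $t=e^{2s}$ and $\partial=\partial/\partial s$. Then $s$ is a holomorphic coordinate near $x_0$, and the differential equation becomes

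$$(\partial-\mu)(\partial-\nu)f=t\,\partial(\partial+1-\mu-\nu)f.\tag{7}$$

For $|t|<1$ it has the solution $f_\mu=e^{\mu s}\sum_{k\ge0}c_kt^k$, where $c_0=1$ and

$$2k(2k+\mu-\nu)\,c_k=(2k-2+\mu)(2k-1-\nu)\,c_{k-1}.\tag{8}$$

Define $f_\nu$ by exchanging $\mu$ and $\nu$. Both series have positive coefficients. Since $0<t_0<1$, the numbers

$$h_\mu=\frac{\partial f_\mu}{f_\mu}(t_0)-b,\qquad h_\nu=\frac{\partial f_\nu}{f_\nu}(t_0)-b$$

are real, and

$$h_\mu>\mu-b>0,\qquad h_\nu>\nu-b>0.\tag{9}$$

**4.4. Lemma 1.** *At the regular solid,*

$$\partial^2L=-(\mu-b)(\nu-b)+(b-\mu\nu)\frac{t_0}{1-t_0},\qquad \partial\bar\partial L=-h_\mu h_\nu .$$

*Proof.* By (6) we have $L=\log I-b(s+\bar s)$. At the critical point, therefore,

$$\partial I=bI,\qquad \partial^2I=(\partial^2L+b^2)I.$$

Since $I$ itself satisfies (7), the first formula follows.

For the second, we use that $I$ is single-valued in $x$. Let $x$ describe a large circle, so that $s$ becomes $s-2\pi i$. The expressions for $I$ obtained in this way remain valid along the imaginary axis down to $x_0$.

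Suppose first that $\mu\ne\nu$. Then $f_\mu\bar f_\nu$ gets multiplied by $e^{2\pi i(\nu-\mu)}\ne1$, so

$$I=C_1|f_\mu|^2+C_2|f_\nu|^2$$

with real $C_1,C_2$. Let $\pi_1,\pi_2$ be the two terms divided by $I$, evaluated at $x_0$. Then $\pi_1+\pi_2=1$, and the condition $\partial L=0$ reads $\pi_1h_\mu+\pi_2h_\nu=0$. Hence

$$\partial\bar\partial L=\pi_1h_\mu^2+\pi_2h_\nu^2=-\pi_2h_\nu h_\mu-\pi_1h_\mu h_\nu=-h_\mu h_\nu .$$

Suppose now that $\mu=\nu$. A second solution of (7) is $f_\mu\tau$, where $\tau-s$ is a power series in $t$. Thus

$$I=|f_\mu|^2N,\qquad N=C_0+\operatorname{Re}(C_1\tau)+C_2|\tau|^2 .$$

Invariance under $\tau\mapsto\tau-2\pi i$ forces $C_2=0$, so $N$ is harmonic. Then

$$\partial\bar\partial L=-|\partial N/N|^2=-\big|b-\partial f_\mu/f_\mu\big|^2=-h_\mu^2 .$$

q.e.d.

**4.5.** The Hessian of $L$ along our curve is

$$\sigma\mapsto2\operatorname{Re}(\sigma^2\,\partial^2L)+2|\sigma|^2\,\partial\bar\partial L .$$

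By Lemma 1 it is negative definite as soon as

$$|\partial^2L|<h_\mu h_\nu.\tag{10}$$

Put $K=(\mu-b)(\nu-b)$. The table and Lemma 1 give

$$\begin{aligned}
D_3:&\quad K=\tfrac4{225},&&\partial^2L=-\tfrac35K,\\
D_5:&\quad K=\tfrac1{121},&&\partial^2L=-\tfrac{80}{99}K,\\
A_4:&\quad K=\tfrac1{22}\cdot\tfrac{25}{66},&&\partial^2L=\tfrac{16}{11}K .
\end{aligned}$$

By (9) we have $h_\mu h_\nu>K$, which proves (10) in the first two cases.

In the third case, (8) shows that $kc_k/c_{k-1}$ increases with $k$ and equals $1/40$ for $k=1$. So $\partial f_\mu/f_\mu\ge\mu+t/20$. As $t_0>1/2$,

$$h_\mu>\frac1{22}+\frac1{40}=\frac{31}{20}\cdot\frac1{22}.$$

With (9) this gives

$$h_\mu h_\nu>\tfrac{31}{20}K>\tfrac{16}{11}K,$$

which is (10). By §4.1 and Proposition 1, part ii) follows. q.e.d.

## 5. Proof of Theorem 1, part iii).

**5.1.** We increase $L$ by turning the vertices of one face about its axis. Place the centres of two opposite faces at $0$ and $\infty$. The vertices are then the zeros of

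$$\prod_{j=1}^{n/q}(z^q-s_j),$$

where $q=4$ for the cube, $q=5$ for the dodecahedron, and the $s_j$ are real, distinct and nonzero.

Let $L(\theta)$ be the value of $L$ when $s_1$ is replaced by $s_1e^{i\theta}$. For $j\ge2$ put

$$\kappa_j=\frac{s_1s_j}{(s_1-s_j)^2},\qquad \kappa_j^+=\max(\kappa_j,0).$$

**Lemma 2.** *We have*

$$L''(0)\ge\frac{4q}{n(n-1)}\sum_{j\ge2}\kappa_j-4\mu^2\sum_{j\ge2}\kappa_j^+ .$$

*Proof.* Put $w=z^q$ in (3). Up to an additive constant,

$$L(\theta)=\log J(\theta)+\frac{4q}{n(n-1)}\sum_{j\ge2}\log|s_1e^{i\theta}-s_j|,$$

where

$$J(\theta)=\int_{\mathbb C}f(e^{-i\theta}w)\,h(w)\,|w|^{-2+2/q}\,d^2w,$$

$$f=|w-s_1|^{-2\mu},\qquad h=\prod_{j\ge2}|w-s_j|^{-2\mu}.$$

The second derivative of $\log|s_1e^{i\theta}-s_j|$ at $0$ is $\kappa_j$. Complex conjugation shows that $J$ is even, so $J'(0)=0$.

Denote by a dot the derivative with respect to $\arg w$. Since $2\mu<1$, both $\dot f$ and $\dot h$ are locally integrable, and their singularities lie at different points. We may therefore differentiate once on $f$, transfer the rotation to $h$, and differentiate again:

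$$J''(0)=-\int_{\mathbb C}\dot f\,\dot h\,|w|^{-2+2/q}\,d^2w .$$

With $y=\operatorname{Im}w$ we have

$$\frac{\dot f\,\dot h}{fh}=4\mu^2\sum_{j\ge2}\frac{s_1s_j\,y^2}{|w-s_1|^2\,|w-s_j|^2}.$$

Twice the area of the triangle with vertices $w,s_1,s_j$ is

$$|y|\,|s_1-s_j|\le|w-s_1|\,|w-s_j|.$$

So the $j$-th term of the last sum is at most $\kappa_j^+$. Hence $J''(0)/J(0)\ge-4\mu^2\sum\kappa_j^+$. q.e.d.

**5.2.** For the cube, the two squares lie on the same meridians, so $\kappa_2>0$. Lemma 2 gives

$$L''(0)\ge\Big(\frac27-\frac14\Big)\kappa_2>0 .$$

For the dodecahedron, the $s_j$ are the roots of

$$s^4-228s^3+494s^2+228s+1$$

(see [8]). Equivalently, $s-1/s=114\pm50\sqrt5$. The positive roots satisfy $s_3>5/2$ and $s_4>225$, and the other two are $s_1=-1/s_4$ and $s_2=-1/s_3$. Thus

$$\kappa_2>|s_1|\,s_3,\qquad 0>\kappa_3>-\frac{|s_1|}{s_3},\qquad 0>\kappa_4>-\frac{|s_1|}{s_4}.$$

Lemma 2 now gives

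$$L''(0)\ge\Big(\frac1{19}-\frac1{25}\Big)\kappa_2+\frac{\kappa_3+\kappa_4}{19}>\frac{|s_1|}{19}\Big(\frac6{25}\cdot\frac52-\frac25-\frac1{225}\Big)>0 .$$

**5.3.** It remains to find a direction in which $L$ decreases. Let $\theta$ take small complex values. Each $\log|z_k-z_l|^2$ is a harmonic function of $\theta$, and $\Phi$ is concave. So $L$ is superharmonic in $\theta$ by (4). Its second derivative at $0$ is positive in the real direction, hence negative in the imaginary direction. With §2.3 and Proposition 1, this proves part iii). q.e.d.
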